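\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}

\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{On universal topological groups of uncountable weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that there is no universal topological group of any uncountable weight. This answers two questions of Uspenskij. For each uncountable cardinal $\tau$ we construct $2^\tau$ topological groups of weight $\tau$ such that no topological group of weight $\tau$ contains more than $\tau$ of them. The groups come from ultrahomogeneous metric spaces, which we obtain by iterating the free group construction of extensions of partial isometries. We show that an embedding of one of these groups leaves a copy of a prescribed linear order in the ambient group, and we count such copies by methods from Shelah's non-structure theory.
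\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Uspenskij.

\begin{thm}[Uspenskij \cite{U1} \cite{U2}]\label{thm_U}
Every topological group with a countable base is isomorphic to a topological subgroup of the homeomorphism group of the Hilbert cube, and also to a topological subgroup of the isometry group of the Urysohn space.
\end{thm}

Let $\tau$ be an infinite cardinal. A topological group is a {\it universal group of weight $\tau$} if it has weight $\tau$ and every topological group of weight $\tau$ embeds into it as a topological subgroup. Theorem~\ref{thm_U} provides two universal groups of weight $\aleph_0$. Uspenskij asked whether there is a universal group of every infinite weight, and whether there is one of at least one uncountable weight. These are Questions 31 and 32 in Pestov's list \cite{P}; see also \cite{U3}.

Under the generalized continuum hypothesis, some smaller classes do have universal members of every uncountable weight. Shkarin \cite{Shk} proved this for abelian groups, and Doucha \cite{D} proved it for groups with small invariant neighborhoods. For the class of all groups, the natural candidates were the isometry groups of Kat\v{e}tov's nonseparable versions of the Urysohn space \cite{K}. Mbombo--Pestov \cite{MP} showed that these particular groups are not universal. Our main result rules out all candidates, with no assumption on cardinal arithmetic.

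\begin{thm}\label{thm_main}
For every uncountable cardinal $\tau$ there are topological groups $G_i$, $i<2^\tau$, of weight $\tau$ with the following properties.
\begin{enumerate}
\item[(i)] If $U$ is a topological group of weight $\tau$, then $G_i$ embeds into $U$ for at most $\tau$ indices $i$.
\item[(ii)] If $U$ is a topological group of any infinite weight $\kappa$, then $G_i$ embeds into $U$ for at most $\kappa^{\aleph_0}$ indices $i$.
\end{enumerate}
\end{thm}

Since $2^\tau>\tau$, both questions have negative answers.

\begin{cor}\label{cor_main}
A universal topological group of infinite weight $\tau$ exists if and only if $\tau=\aleph_0$. Moreover, if $\tau$ is uncountable, then for any family of fewer than $2^\tau$ groups of weight $\tau$ there is a group of weight $\tau$ that embeds into none of them.
\end{cor}

The groups $G_i$ are built with the algebraic approach to extensions of partial isometries that Etedadialiabadi--Gao \cite{EG} developed from ideas of Herwig--Lascar \cite{HL}. In this approach the partial isometries of a space $X$ become free generators of a group, and the extension is the union of the translates of $X$ with the path metric. The construction is iterated coherently by taking the free product of the group already obtained with a new free group. In \cite{EG} one then passes to finite quotients. We keep the free extension and apply it to uncountable spaces, because its tree structure gives the following.

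\begin{thm}\label{thm_ext}
Let $X$ be an infinite metric space with rational distances and diameter at most $1$. Then $X$ has an ultrahomogeneous extension $M$ of the same cardinality, also with rational distances and diameter at most $1$, such that for every $y\in M$ there is a finite $S\subseteq X$ with
$$ d(y,x)=\min\bigl(\{1\}\cup\{d(y,s)+d(s,x)\,:\, s\in S\}\bigr) \quad\text{for all } x\in X. $$
\end{thm}

Ultrahomogeneous extensions of nonseparable spaces were constructed earlier by Uspenskij \cite{U3}, and finite supports go back to Kat\v{e}tov \cite{K}. We need the two properties together. We code a graph in $X$ and form a topological group from $M$. If this group embeds into $U$, then ultrahomogeneity forces some left-invariant pseudometric on $U$ to distinguish the edges of the graph from the non-edges. The finite supports force the distance from any given element of $U$ to a vertex to be approximately determined by finitely many adjacencies.

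For graphs that code linear orders, the latter property resembles the skeleton-like sequences in Shelah's proof that unstable theories have many models (\cite{Sh1}, Chapter VIII, and \cite{Sh2}). The second half of our proof follows his scheme. In particular, contradictory orders, their construction from stationary sets, and the counting of invariants by types over small sets are his ideas; see also Farah--Shelah \cite{FS}. We prove everything we use, since we need a form of the argument that applies to the density of a pseudometric space and includes the cardinal $\aleph_1$.

Here is the plan of the paper. Section 2 fixes terminology. In Section 3 we prove Theorem~\ref{thm_ext}. In Section 4 we associate a topological group with a graph and recover the graph from any embedding of the group. In Section 5 we construct the linear orders. In Section 6 we prove Theorem~\ref{thm_main}, and Section 7 lists two open problems.

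\section{Preliminaries}

\subsection{Topological groups}
All topological groups are Hausdorff, and an {\it embedding} is an isomorphism of topological groups onto a subgroup. The {\it weight} of a space is the least size of a base, and its {\it density} is the least size of a dense subset. A group of weight $\kappa$ has density at most $\kappa$ and a base at the identity of size at most $\kappa$.

By a {\it seminorm} on a group $U$ we mean a function $N:U\to[0,1]$ with $N(1)=0$, $N(g^{-1})=N(g)$ and $N(gh)\leq N(g)+N(h)$. It defines the left-invariant pseudometric $d_N(g,h)=N(g^{-1}h)$. If $N$ is continuous, then every dense subset of $U$ is dense in $(U,d_N)$. We use the following classical theorem (see \cite{AT}, Section 3.3).

\begin{thm}[Markov]\label{thm_markov}
For every neighborhood $V$ of the identity in a topological group there is a continuous seminorm $N$ such that $\{g\,:\,N(g)<1\}\subseteq V$.
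\end{thm}

\subsection{S-extensions}
A {\it partial isometry} of a metric space $X$ is a distance-preserving bijection between finite subsets of $X$. Following \cite{EG}, we call a metric space $Y\supseteq X$ an {\it S-extension} of $X$ when each partial isometry of $X$ has been assigned an isometry of $Y$ onto itself that extends it. A space is {\it ultrahomogeneous} if each of its partial isometries extends to an isometry of the space onto itself. The free group with basis $P$ is denoted by $\mathbb{F}(P)$.

\subsection{Stationary sets and sequences}
For an uncountable regular cardinal $\lambda$, let $E_\lambda$ be the set of all $\delta<\lambda$ of cofinality $\omega$. This set is stationary. By a theorem of Solovay (\cite{J}, Theorem 8.10) it can be partitioned into $\lambda$ stationary sets, and hence also into any smaller nonzero number of them. A {\it ladder} on $\delta\in E_\lambda$ is a strictly increasing sequence $(\delta_n)_{n<\omega}$ with supremum $\delta$.

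All pseudometric spaces in this paper are bounded. In Sections 5 and 6, the {\it length} of a sequence is always an infinite regular cardinal.

\begin{defn}
Let $\bx=(x_\alpha)_{\alpha<\lambda}$ be a sequence in a pseudometric space $(Y,d)$. We say that $p:Y\to\mathbb{R}$ is the {\it limit function} of $\bx$ if $\lim_\alpha d(x_\alpha,z)=p(z)$ for every $z\in Y$.
\end{defn}

Limit functions are $1$-Lipschitz. A convergent sequence of reals of uncountable regular length is eventually constant. Together with regularity, this gives the next lemma.

\begin{lem}\label{lem_const}
Suppose $(x_\alpha)_{\alpha<\lambda}$ has uncountable regular length $\lambda$ and limit function $p$. If $Z\subseteq Y$ and $|Z|<\lambda$, then for all sufficiently large $\alpha$ we have $d(x_\alpha,z)=p(z)$ for every $z\in Z$.
\end{lem}

\section{Finitely Supported S-Extensions}

In this section we prove Theorem~\ref{thm_ext}. All metric spaces in this section have rational distances and diameter at most $1$.

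\begin{defn}
Let $X\subseteq Y$ be metric spaces. A finite set $S\subseteq X$ is a {\it support} of $y\in Y$ in $X$ if for every $x\in X$ with $d(y,x)<1$ there is $s\in S$ such that $d(y,x)=d(y,s)+d(s,x)$. The extension $Y$ is {\it finitely supported} if each of its points has a support in $X$.
\end{defn}

By the triangle inequality, $S$ is a support of $y$ exactly when the formula in Theorem~\ref{thm_ext} holds. In that case $d(y,x)$ is determined by the distances from $x$ to the points of $S$.

\begin{lem}\label{lem_trans}
If $Y$ is a finitely supported extension of $X$, and $Z$ is a finitely supported extension of $Y$, then $Z$ is a finitely supported extension of $X$.
\end{lem}

\begin{proof}
Let $T$ be a support of $z\in Z$ in $Y$, and for $t\in T$ let $S_t$ be a support of $t$ in $X$. If $x\in X$ and $d(z,x)<1$, then for some $t\in T$ and $s\in S_t$,
$$ d(z,x)=d(z,t)+d(t,s)+d(s,x)\geq d(z,s)+d(s,x)\geq d(z,x). $$
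Hence $\bigcup_{t\in T}S_t$ is a support of $z$ in $X$.
\end{proof}

The next lemma produces an S-extension that is coherent with a given group of isometries. It combines the path metric construction of \cite{EG}, Section 3, with the free product of \cite{EG}, Section 5.

\begin{lem}\label{lem_step}
Let $X$ be an infinite metric space, let $G$ be a group of cardinality at most $|X|$ acting on $X$ by isometries, and let $P$ be the set of all partial isometries of $X$. Then there are a finitely supported extension $Y$ of $X$ with $|Y|=|X|$ and an isometric action of $\Gamma=G*\mathbb{F}(P)$ on $Y$, such that each $g\in G$ acts on $X$ as before and each $p\in P$ acts by an extension of $p$.
\end{lem}

\begin{proof}
Let $Z$ be the quotient of $\Gamma\times X$ in which $(\gamma g,x)$ is identified with $(\gamma,gx)$ for all $g\in G$. Write $[\gamma,x]$ for the class of $(\gamma,x)$. Then $Z$ is the disjoint union of the sets
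$$ X_{\gamma G}=\{[\gamma,x]\,:\,x\in X\},\qquad \gamma G\in\Gamma/G. $$
Each of them is a copy of $X$, and it carries a well-defined metric because $G$ acts by isometries. The group $\Gamma$ acts on $Z$ by $\gamma'[\gamma,x]=[\gamma'\gamma,x]$.

Let $T$ be the graph with vertex set $\Gamma/G$ that has, for each $(\gamma,p)\in\Gamma\times P$, an edge joining $\gamma G$ to $\gamma pG$. By the normal form theorem for free products, $T$ is a tree; it is the Bass--Serre tree \cite{Se} of $\Gamma$ with vertex group $G$ and trivial edge groups. To the edge $(\gamma,p)$ we attach the {\it gluing map}
$$ [\gamma p,x]\longmapsto[\gamma,p(x)],\qquad x\in\operatorname{dom}(p). $$
It is an isometry between finite subsets of the two copies.

A {\it chain} is a finite list of points of $Z$ in which every two consecutive points form a step or a jump. A {\it step} consists of two points of the same copy, and its cost is their distance. A {\it jump} consists of two points matched by a gluing map, in either order, and its cost is $0$. Let $\rho(z,z')$ be the infimum of $1$ and the total costs of all chains from $z$ to $z'$. Then $\rho$ is a $\Gamma$-invariant pseudometric.

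Two operations shorten a chain without increasing its cost. First, consecutive steps can be merged. Second, suppose two successive jumps use the same edge of $T$. Since the gluing map is an isometry, the part of the chain from the start of the first jump to the end of the second can be replaced by one step. When neither operation applies, the jumps follow the unique path in $T$ between the copies containing $z$ and $z'$, and every intermediate point lies in one of the finite sets glued along this path. There are only finitely many such chains from $z$ to $z'$.

It follows that $\rho$ is rational-valued, that it is attained by a chain whenever it is less than $1$, and that it agrees with the given metric on each copy. Let $Y$ be the metric space obtained from $(Z,\rho)$ by identifying points at distance $0$, and identify $x\in X$ with $[1,x]$. Then $|Y|=|X|$. For $g\in G$ we have $g[1,x]=[1,gx]$. For $p\in P$ and $x\in\operatorname{dom}(p)$, the point $p[1,x]=[p,x]$ is at distance $0$ from $[1,p(x)]$. So the action is as required.

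A point $x\in X$ has support $\{x\}$. If $z$ lies in another copy, let $S\subseteq X$ be the finite set glued along the last edge of the path in $T$ from that copy to $X$. Every chain from $z$ to a point of $X$ passes through $S$. Hence $S$ is a support of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ext}]
Let $X_0=X$ and let $\Gamma_0$ be the trivial group. Apply Lemma~\ref{lem_step} to the action of $\Gamma_n$ on $X_n$ to get an action of $\Gamma_{n+1}=\Gamma_n*\mathbb{F}(P_n)$ on $X_{n+1}$, where $P_n$ is the set of partial isometries of $X_n$. All these groups and spaces have cardinality at most $|X|$. The actions extend one another, so $\bigcup_n\Gamma_n$ acts by isometries on $M=\bigcup_nX_n$. Every partial isometry of $M$ belongs to some $P_n$, and thus $M$ is ultrahomogeneous. By Lemma~\ref{lem_trans}, $M$ is a finitely supported extension of $X$.
\end{proof}

\section{Representations of Graphs}

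In this section we associate a topological group $G(H)$ with a graph $H$, and show that every group containing $G(H)$ contains $H$ in the following sense.

\begin{defn}
A {\it representation} of a graph $H$ in a pseudometric space $(Y,d)$ is a map $e$ from the vertices of $H$ to $Y$, together with rational constants $r<s$, such that the following hold.
\begin{enumerate}
\item[(R1)] If $u$ and $v$ are adjacent, then $d(e(u),e(v))\geq s$. If they are distinct and not adjacent, then $d(e(u),e(v))\leq r$.
\item[(R2)] For every $z\in Y$ and $\epsilon>0$ there is a finite set $S$ of vertices such that
$$ |d(e(u),z)-d(e(v),z)|\leq\epsilon $$
whenever $u,v\notin S$ have the same neighbors in $S$.
\end{enumerate}
\end{defn}

It is essential that (R2) concerns all points of $Y$, and not only those in the range of $e$.

Fix an infinite graph $H$ with at least one edge and at least one non-edge. Let $X$ be the disjoint union of copies $H_{k,n,m}$ of its vertex set, where $1\leq k<n<\omega$ and $m<\omega$. Two distinct points of $H_{k,n,m}$ are at distance $(k+1)/n$ if they are adjacent, and at distance $k/n$ otherwise. Points of different copies are at distance $1$. This is a metric, since $k+1\leq 2k$. Let $M\supseteq X$ be given by Theorem~\ref{thm_ext}.

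Let $\Aut(M)$ be the group of all isometries of $M$ onto itself, topologized as a permutation group. Thus the pointwise stabilizers $\Aut(M)_F$ of finite sets $F\subseteq M$ form a base at the identity. For $a\in M$ let $\hat a=d(a,\cdot)\in\ell^\infty(M)$, so that $\|\hat a-\hat b\|=d(a,b)$. Let $A$ be the additive subgroup of $\ell^\infty(M)$ generated by these functions, with the norm topology.

The group $\Aut(M)$ acts on $A$ by isometric automorphisms, with $g$ sending $\hat a$ to $\widehat{g(a)}$. Every element of $A$ has an open stabilizer, so the action is jointly continuous. Therefore
$$ G(H)=A\rtimes\Aut(M) $$
is a topological group in the product topology. We regard both factors as subgroups, so that $g\hat ag^{-1}=\widehat{g(a)}$. Both factors have weight at most $|M|=|H|$, and $A$ has a discrete subset of size $|H|$. Hence the weight of $G(H)$ is $|H|$.

\begin{thm}\label{thm_rep}
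Suppose $G(H)$ is a topological subgroup of $U$. Let $N$ be a continuous seminorm on $U$ such that $N(w)=1$ for all $w\in A$ with $\|w\|\geq 1$. Then $H$ has a representation in $(U,d_N)$.
\end{thm}

\begin{proof}
Choose $n\geq 2$ such that $N(w)\leq 1/2$ for all $w\in A$ with $\|w\|\leq 1/n$, and put $\eta=1/(10n)$. Choose a finite $F_0\subseteq M$ such that $N\leq\eta$ on $\Aut(M)_{F_0}$. Fix a support in $X$ for each point of $F_0$. For some $m$, the set
$$ W=H_{1,n,m}\cup\dots\cup H_{n-1,n,m} $$
misses all these supports. Then every point of $W$ is at distance $1$ from every point of $F_0$.

Suppose $a,b,a',b'\in W$ and $d(a,b)=d(a',b')$. By ultrahomogeneity there is $g\in\Aut(M)_{F_0}$ with $g(a)=a'$ and $g(b)=b'$. Conjugation by $g$ changes the value of $N$ by at most $2\eta$, so
\begin{equation}\label{eq_pairs}
|d_N(\hat a,\hat b)-d_N(\hat a',\hat b')|\leq 2\eta.
\end{equation}
For each $1\leq k\leq n$ choose $a,b\in W$ with $d(a,b)=k/n$, and let $t_k=d_N(\hat a,\hat b)$. Then $t_1\leq 1/2$ and $t_n=1$. Hence there is $k<n$ with $t_{k+1}-t_k\geq 1/(2n)=5\eta$. Choose rationals $r,s$ with
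$$ t_k+2\eta<r<s<t_{k+1}-2\eta. $$
Identify $H$ with the copy $H_{k,n,m}$ and let $e(u)=\hat u$. Then (R1) follows from (\ref{eq_pairs}).

To verify (R2), let $z\in U$ and $\epsilon>0$. By continuity there is a finite $F\subseteq M$ such that $N(g)\leq\epsilon/2$ and $N(z^{-1}gz)\leq\epsilon/2$ for all $g\in\Aut(M)_F$. Let $S'\subseteq X$ be a finite set containing a support of each point of $F$, and let $S=S'\cap H_{k,n,m}$. Suppose $u,v\in H_{k,n,m}\setminus S$ have the same neighbors in $S$. Then they have the same distances to the points of $S'$, and therefore to the points of $F$. So there is $g\in\Aut(M)_F$ with $g(u)=v$, and
$$ d_N(z,\hat v)=N\bigl((z^{-1}gz)(z^{-1}\hat u)g^{-1}\bigr)\leq d_N(z,\hat u)+\epsilon. $$
Exchanging $u$ and $v$ gives the other inequality.
\end{proof}

\section{Contradictory Orders}

We now choose the graphs. They will code linear orders, and we will compare representations of different graphs by means of iterated limits.

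\subsection{Crossing sequences}
Fix a pseudometric space $(Y,d)$.

\begin{defn}
Let $\bx=(x_\alpha)$ and $\by=(y_\beta)$ be sequences in $Y$ with limit functions $p$ and $q$, respectively. We say that $\bx$ and $\by$ {\it cross} if $\lim_\alpha q(x_\alpha)$ and $\lim_\beta p(y_\beta)$ both exist and are different.
\end{defn}

These are the two iterated limits of $d(x_\alpha,y_\beta)$. The first lemma lets us pass from sequences of length $\omega$ to sequences of uncountable length.

\begin{lem}\label{lem_up}
Let $\bx,\by$ have length $\omega$, and let $\bx',\by'$ have uncountable lengths. Suppose $\bx$ and $\bx'$ have the limit function $p$, while $\by$ and $\by'$ have the limit function $q$. Then for all sufficiently large $\alpha$ and $\beta$,
$$ q(x'_\alpha)=\lim_m p(y_m)\qquad\text{and}\qquad p(y'_\beta)=\lim_n q(x_n). $$
In particular these two limits exist, and $\bx,\by$ cross if and only if $\bx',\by'$ cross.
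\end{lem}

\begin{proof}
By Lemma~\ref{lem_const}, for all sufficiently large $\alpha$ we have $d(x'_\alpha,y_m)=p(y_m)$ for every $m$. As $m\to\infty$ the left-hand side tends to $q(x'_\alpha)$. This proves the first equality, and the second is symmetric.
\end{proof}

The second lemma goes in the opposite direction.

\begin{lem}\label{lem_down}
Suppose $\bx$ and $\by$ have the same uncountable length $\lambda$ and cross. Then there is a club in $\lambda$ such that, for every $\delta\in E_\lambda$ in this club and every ladder $(\delta_n)$ on $\delta$, the sequences $(x_{\delta_n})$ and $(y_{\delta_n})$ cross, provided they have limit functions.
\end{lem}

\begin{proof}
Let $p,q$ be the limit functions of $\bx,\by$. There are $\ell\neq\ell'$ and $\alpha_0<\lambda$ such that $q(x_\alpha)=\ell$ and $p(y_\alpha)=\ell'$ for all $\alpha\geq\alpha_0$. For each $\alpha\geq\alpha_0$ choose $h(\alpha)<\lambda$ such that
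$$ d(x_\alpha,y_\beta)=\ell\quad\text{and}\quad d(x_\beta,y_\alpha)=\ell'\qquad\text{for all }\beta\geq h(\alpha). $$
Take the club of all $\delta>\alpha_0$ that are closed under $h$. For a ladder on such a $\delta$, the two iterated limits of $d(x_{\delta_n},y_{\delta_m})$ are $\ell$ and $\ell'$.
\end{proof}

Finally we need an obstruction to crossing.

\begin{defn}
A function $p:Y\to\mathbb{R}$ is {\it thick} if there are points $w_\xi\in Y$, $\xi<\omega_1$, such that for every $z\in Y$ and $\epsilon>0$ we have $|d(w_\xi,z)-p(z)|\leq\epsilon$ for all but finitely many $\xi$.
\end{defn}

\begin{lem}\label{lem_thick}
Let $\bx,\by$ be sequences of length $\omega$ with limit functions $p,q$. If $p$ is thick and $q$ is also the limit function of a sequence $\by'$ of uncountable length, then $\bx$ and $\by$ do not cross.
\end{lem}

\begin{proof}
Let $(w_\xi)_{\xi<\omega_1}$ witness that $p$ is thick. This sequence has limit function $p$, so Lemma~\ref{lem_up} applies with it in the role of $\bx'$. Thus there is $\xi_0$ such that $q(w_\xi)=\lim_m p(y_m)$ for all $\xi\geq\xi_0$. The sequence $(w_{\xi_0+n})_{n<\omega}$ also has limit function $p$. Applying the second equality of Lemma~\ref{lem_up} first to $\bx$ and then to this sequence, we get
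$$ \lim_n q(x_n)=\lim_\beta p(y'_\beta)=\lim_n q(w_{\xi_0+n})=\lim_m p(y_m). \qedhere $$
\end{proof}

\subsection{Tame maps}
Let $L$ be a linear order. A {\it cut} of $L$ is a downward closed subset $C\subseteq L$. It is {\it principal} if $C$ has a greatest element or $L\setminus C$ has a least element. A sequence {\it approaches $C$ from below} if it is strictly increasing and cofinal in $C$. It {\it approaches $C$ from above} if it is strictly decreasing and coinitial in $L\setminus C$. A cut that is approached from both sides is not principal.

\begin{defn}
A map $f:L\to Y$ is {\it tame} if, for each cut $C$ that is approached by some sequence, the images of all sequences approaching $C$ from either side have a common limit function. We denote it by $f_C$. A tame map is {\it strongly tame} if $f_C$ is thick whenever such a cut $C$ is principal.
\end{defn}

Both properties are preserved when we restrict $f$ to a convex subset of $L$, and when we replace $L$ by the reverse order $L^*$.

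Let $H(L)$ be the following bipartite graph. It has a vertex $b_v$ for each $v\in L$, and a vertex $a_{D,\xi}$ for each principal cut $D$ and each $\xi<\omega_1$. The vertices $a_{D,\xi}$ and $b_v$ are adjacent if and only if $v\in D$. For $u\in L$ we write $a_u$ for $a_{D,0}$ with $D=\{v\,:\,v<u\}$. Thus $a_u$ is adjacent to $b_v$ if and only if $v<u$. If $L$ is uncountable, then $|H(L)|=|L|$.

\begin{lem}\label{lem_tame}
Let $e$ be a representation of $H(L)$ in $Y$. Then $f(u)=e(a_u)$ is strongly tame and $g(u)=e(b_u)$ is tame.
\end{lem}

\begin{proof}
Fix $z\in Y$ and $\epsilon>0$, and let $S$ be given by (R2). Let $(u_\alpha)$ approach a cut $C$. For all large $\alpha$, the vertices $a_{u_\alpha}$ and $b_{u_\alpha}$ lie outside $S$, and their neighbors in $S$ are as follows.
\begin{itemize}
\item The neighbors of $a_{u_\alpha}$ are the $b_v\in S$ with $v\in C$.
\item The neighbors of $b_{u_\alpha}$ are the $a_{D,\xi}\in S$ with $D\supseteq C$ if the approach is from below, and those with $D\supsetneq C$ if it is from above.
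\end{itemize}
If $C$ is approached from both sides, then it is not principal, and the two descriptions in the second item agree. So in all cases these sets of neighbors do not depend on the sequence approaching $C$.

By (R2), for any two sequences $(u_\alpha)$ and $(u'_\beta)$ approaching $C$, possibly the same one, we have $|d(f(u_\alpha),z)-d(f(u'_\beta),z)|\leq\epsilon$ for all large $\alpha$ and $\beta$. The same holds for $g$. Since $z$ and $\epsilon$ were arbitrary, $f$ and $g$ are tame.

Now suppose $C$ is principal. For all but finitely many $\xi$ the vertex $a_{C,\xi}$ lies outside $S$, and its neighbors in $S$ are the $b_v\in S$ with $v\in C$. For these $\xi$, (R2) gives $|d(e(a_{C,\xi}),z)-f_C(z)|\leq\epsilon$. Thus the points $e(a_{C,\xi})$ witness that $f_C$ is thick.
\end{proof}

\subsection{A construction of contradictory orders}

\begin{defn}
Let $I$ and $J$ be linear orders of the same uncountable cofinality. We say that $I$ {\it contradicts} $J$ if the following holds. Whenever $Y$ is a pseudometric space, $f:I\to Y$ is strongly tame, $g:J\to Y$ is tame, and $(u_\alpha)$ and $(v_\alpha)$ are strictly increasing cofinal sequences in $I$ and $J$, the sequences $(f(u_\alpha))$ and $(g(v_\alpha))$ do not cross.
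\end{defn}

Below, $\sum_{\delta<\lambda}$ denotes the ordered sum, and its summands are called {\it blocks}.

\begin{lem}\label{lem_sum}
Let $\lambda$ be an uncountable regular cardinal, and let
$$ I=\sum_{\delta<\lambda}I_\delta^*,\qquad J=\sum_{\delta<\lambda}J_\delta^*, $$
where all blocks are nonempty. Suppose that for stationarily many $\delta\in E_\lambda$ one of the following holds:
\begin{enumerate}
\item[(a)] $I_\delta$ is a single point and $J_\delta=\omega_1$;
\item[(b)] $I_\delta$ contradicts $J_\delta$.
\end{enumerate}
Then $I$ contradicts $J$.
\end{lem}

\begin{proof}
Both orders have cofinality $\lambda$. Suppose $f$, $g$, $(u_\alpha)_{\alpha<\lambda}$ and $(v_\alpha)_{\alpha<\lambda}$ are as in the definition, and the image sequences cross. Let $C_\delta\subseteq I$ and $D_\delta\subseteq J$ be the unions of the blocks with index less than $\delta$. For club many $\delta$, the set $\{u_\alpha:\alpha<\delta\}$ is a cofinal subset of $C_\delta$ and $\{v_\alpha:\alpha<\delta\}$ is a cofinal subset of $D_\delta$. Choose such a $\delta\in E_\lambda$ that lies in the club of Lemma~\ref{lem_down} and satisfies (a) or (b). Fix a ladder $(\delta_n)$ on $\delta$.

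The sequences $\bx=(f(u_{\delta_n}))$ and $\by=(g(v_{\delta_n}))$ have limit functions $f_{C_\delta}$ and $g_{D_\delta}$, and they cross by Lemma~\ref{lem_down}. A strictly increasing cofinal sequence in $J_\delta$ has uncountable length, and in $J$ it approaches $D_\delta$ from above. So its image $\by'$ under $g$ has limit function $g_{D_\delta}$.

In case (a) the cut $C_\delta$ is principal, so $f_{C_\delta}$ is thick. This is impossible by Lemma~\ref{lem_thick}.

In case (b), let $\bx'$ be the image under $f$ of a strictly increasing cofinal sequence in $I_\delta$. It has uncountable length and limit function $f_{C_\delta}$. By Lemma~\ref{lem_up}, $\bx'$ and $\by'$ cross. Since $f$ is strongly tame on $I_\delta$ and $g$ is tame on $J_\delta$, this is impossible by (b).
\end{proof}

\begin{prop}\label{prop_orders}
Let $\tau$ be an uncountable cardinal, and let $\lambda$ be a regular cardinal such that $\lambda=\tau$ or $\cf(\tau)<\lambda<\tau$. Then there are $2^\tau$ linear orders of cardinality $\tau$ and cofinality $\lambda$, each of which contradicts all the others.
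\end{prop}

\begin{proof}
Suppose first that $\lambda=\tau$. Partition $E_\tau$ into stationary sets $T_{\zeta,k}$, where $\zeta<\tau$ and $k\in\{0,1\}$. Given $i:\tau\to\{0,1\}$, let $I_\delta$ be a single point if $\delta\in T_{\zeta,i(\zeta)}$ for some $\zeta$, and let $I_\delta=\omega_1$ otherwise. Put $K_i=\sum_{\delta<\tau}I_\delta^*$. If $i(\zeta)\neq j(\zeta)$, then case (a) of Lemma~\ref{lem_sum} holds for the pair $(K_i,K_j)$ at every $\delta\in T_{\zeta,i(\zeta)}$. Hence $K_i$ contradicts $K_j$.

Suppose now that $\cf(\tau)<\lambda<\tau$. Let $\tau_\zeta$, $\zeta<\cf(\tau)$, be increasing uncountable regular cardinals with supremum $\tau$. By the first case there is a family $\mathcal{K}_\zeta$ of $2^{\tau_\zeta}$ orders of cardinality and cofinality $\tau_\zeta$ that contradict one another. Partition $E_\lambda$ into stationary sets $T_\zeta$, $\zeta<\cf(\tau)$. Given $i\in\prod_\zeta\mathcal{K}_\zeta$, let $I_\delta=i(\zeta)$ for $\delta\in T_\zeta$, and let $I_\delta$ be a single point for $\delta\notin E_\lambda$. The order $K_i=\sum_{\delta<\lambda}I_\delta^*$ has cardinality $\tau$ and cofinality $\lambda$. If $i(\zeta)\neq j(\zeta)$, then case (b) of Lemma~\ref{lem_sum} holds on $T_\zeta$, so $K_i$ contradicts $K_j$. The number of indices is $\prod_\zeta 2^{\tau_\zeta}=2^\tau$.
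\end{proof}

\section{Universal Groups}

In this section we prove Theorem~\ref{thm_main}. Fix an uncountable cardinal $\tau$. Call a regular cardinal $\lambda$ {\it suitable} if $\lambda=\tau$ or $\cf(\tau)<\lambda<\tau$. For each suitable $\lambda$, let $K_i^\lambda$, $i<2^\tau$, be the orders given by Proposition~\ref{prop_orders}. The next lemma allows us to treat regular and singular $\tau$ together.

\begin{lem}\label{lem_ladder}
There are an uncountable regular cardinal $\theta\leq\tau$ and suitable cardinals $\lambda(\delta)$, $\delta<\theta$, with the following property. For every $h:\theta\to\tau$ there are $\delta\in E_\theta$, a ladder $(\delta_n)$ on $\delta$, and an ordinal $\mu<\lambda(\delta)$ such that $h(\delta_n)<\mu$ for all $n$.
\end{lem}

\begin{proof}
If $\tau$ is regular, take $\theta=\omega_1$ and $\lambda(\delta)=\tau$ for all $\delta$. Then $\delta=\omega$ and $\delta_n=n$ work for every $h$.

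If $\tau$ is singular, let $\theta=\cf(\tau)^+$. Partition $E_\theta$ into $\cf(\tau)$ stationary sets. Choose $\lambda(\delta)$ to be constant on each of them, with values cofinal in $\tau$, and let it be any suitable cardinal for $\delta\notin E_\theta$. Let $h$ be given. Since $\theta$ is regular and greater than $\cf(\tau)$, there is $\mu<\tau$ such that $B=\{\gamma<\theta\,:\,h(\gamma)<\mu\}$ is unbounded in $\theta$. The limit points of $B$ form a club, so one of them is a $\delta\in E_\theta$ with $\lambda(\delta)>\mu$. Choose a ladder on $\delta$ inside $B$.
\end{proof}

For $i<2^\tau$ we now define
$$ L_i=\sum_{\delta<\theta}\bigl(K_i^{\lambda(\delta)}\bigr)^*,\qquad G_i=G(H(L_i)). $$
The order $L_i$ has cardinality $\tau$, so $G_i$ has weight $\tau$.

\begin{thm}\label{thm_count}
Let $Y$ be a pseudometric space, and let $\mathcal{I}$ be the set of all $i<2^\tau$ such that $H(L_i)$ has a representation in $Y$.
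\begin{enumerate}
\item[(i)] If $Y$ has density at most $\tau$, then $|\mathcal{I}|\leq\tau$.
\item[(ii)] If $Y$ has density at most $\kappa$, where $\kappa$ is infinite, then $|\mathcal{I}|\leq\kappa^{\aleph_0}$.
\end{enumerate}
\end{thm}

\begin{proof}
For each $i\in\mathcal{I}$ fix a representation. There are only countably many possible pairs of constants, so we may assume that all these representations have the same constants $r<s$. Put $\epsilon=(s-r)/10$. Let $f^i,g^i:L_i\to Y$ be the maps of Lemma~\ref{lem_tame}, and choose a point $u^i_\gamma$ in the $\gamma$-th block of $L_i$ for each $\gamma<\theta$.

Suppose that for each $i$ we have selected an ordinal $\delta\in E_\theta$ and a ladder $(\delta_n)$ on it. The selection will be specified below and may depend on $i$. Let $\lambda_i=\lambda(\delta)$, and put
$$ x^i_n=f^i(u^i_{\delta_n}),\qquad y^i_n=g^i(u^i_{\delta_n}). $$
Let $C$ be the union of the blocks of $L_i$ with index less than $\delta$. The sequences $\bx^i$ and $\by^i$ have limit functions $p_i=f^i_C$ and $q_i=g^i_C$. By (R1), $d(x^i_n,y^i_m)\geq s$ for $m<n$, and $d(x^i_n,y^i_m)\leq r$ for $m\geq n$. Therefore
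\begin{equation}\label{eq_own}
p_i(y^i_m)\geq s\quad\text{and}\quad q_i(x^i_n)\leq r\qquad\text{for all } m,n.
\end{equation}
A strictly increasing cofinal sequence in $K_i^{\lambda_i}$, placed in the $\delta$-th block, approaches $C$ from above. Let $\bar\bx^i$ and $\bar\by^i$ be its images under $f^i$ and $g^i$. They have length $\lambda_i$ and limit functions $p_i$ and $q_i$.

We claim that $i=j$ whenever $\lambda_i=\lambda_j$ and
\begin{equation}\label{eq_close}
|p_i(y^j_m)-p_j(y^j_m)|\leq 4\epsilon,\qquad |q_i(x^i_n)-q_j(x^i_n)|\leq 4\epsilon\qquad\text{for all } m,n.
\end{equation}
Indeed, (\ref{eq_own}) and (\ref{eq_close}) give
$$ q_j(x^i_n)\leq r+4\epsilon<s-4\epsilon\leq p_i(y^j_m) $$
for all $m,n$. By Lemma~\ref{lem_up}, the limits of the outer terms exist. So $\bx^i$ and $\by^j$ cross, and by the same lemma $\bar\bx^i$ and $\bar\by^j$ cross. Now $f^i$ is strongly tame on $K_i^{\lambda_i}$ and $g^j$ is tame on $K_j^{\lambda_i}$. Hence $K_i^{\lambda_i}$ does not contradict $K_j^{\lambda_i}$, and $i=j$. This proves the claim.

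For (i), let $\{z_\alpha\,:\,\alpha<\tau\}$ be dense in $Y$, and write $Z_\mu=\{z_\alpha\,:\,\alpha<\mu\}$. Fix $i$. For each $\gamma<\theta$ choose $h(\gamma)<\tau$ such that each of $f^i(u^i_\gamma)$ and $g^i(u^i_\gamma)$ is within $\epsilon$ of a point of $Z_{h(\gamma)}$. Select $\delta$, the ladder, and $\mu_i<\lambda_i$ by Lemma~\ref{lem_ladder}. Then every $x^i_n$ and every $y^i_n$ is within $\epsilon$ of a point of $Z_{\mu_i}$.

Since $|Z_{\mu_i}|<\lambda_i$, Lemma~\ref{lem_const} applies to $\bar\bx^i$ and $\bar\by^i$. It shows that, on $Z_{\mu_i}$, each of $p_i$ and $q_i$ coincides with the distance from a single point of $Y$. Approximating these two points from the dense set, we find $\beta_i,\gamma_i<\tau$ such that
$$ |p_i(z)-d(z_{\beta_i},z)|\leq\epsilon,\qquad |q_i(z)-d(z_{\gamma_i},z)|\leq\epsilon\qquad\text{for all } z\in Z_{\mu_i}. $$
Suppose $i$ and $j$ have the same quadruple $(\lambda_i,\mu_i,\beta_i,\gamma_i)$. Then $|p_i-p_j|\leq 2\epsilon$ and $|q_i-q_j|\leq 2\epsilon$ on $Z_{\mu_i}$. All four functions are $1$-Lipschitz, so (\ref{eq_close}) holds, and $i=j$ by the claim. There are at most $\tau$ quadruples, and (i) follows.

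For (ii), select $\delta=\omega$ and $\delta_n=n$ for every $i$, so that all $\lambda_i$ are equal. Fix a dense set of size at most $\kappa$. Assign to $i$ two sequences in this set that approximate $\bx^i$ and $\by^i$ term by term within $\epsilon$. If $i$ and $j$ are assigned the same sequences, then $|p_i-p_j|\leq2\epsilon$ and $|q_i-q_j|\leq 2\epsilon$ on all of $Y$, and again $i=j$ by the claim. There are at most $\kappa^{\aleph_0}$ pairs of sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $U$ have infinite weight $\kappa$. By Theorem~\ref{thm_markov} there is a family $\mathcal{N}$ of at most $\kappa$ continuous seminorms on $U$ such that every neighborhood of the identity contains $\{g\,:\,N(g)<1\}$ for some $N\in\mathcal{N}$.

Suppose $G_i$ embeds into $U$, and identify it with its image. Let $A\leq G_i$ be the abelian factor from Section 4. There is a neighborhood $V$ of the identity in $U$ such that $\|w\|<1$ for all $w\in V\cap A$. Hence some $N\in\mathcal{N}$ satisfies the hypothesis of Theorem~\ref{thm_rep}, and $H(L_i)$ has a representation in $(U,d_N)$.

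Each space $(U,d_N)$ has density at most $\kappa$. By Theorem~\ref{thm_count}, each $N$ accounts for at most $\kappa^{\aleph_0}$ indices $i$, and for at most $\tau$ indices when $\kappa=\tau$. Since $|\mathcal{N}|\leq\kappa$, both parts of the theorem follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
The countable case is Theorem~\ref{thm_U}. Let $\tau$ be uncountable and $\nu<2^\tau$. By Theorem~\ref{thm_main} (i), a family of $\nu$ groups of weight $\tau$ contains copies of $G_i$ for at most $\nu\cdot\tau<2^\tau$ indices $i$. Taking $\nu=1$ shows that there is no universal group of weight $\tau$.
\end{proof}

\section{Open Problems}

The groups $G_i$ are not metrizable, and the proof depends on sequences of uncountable length. We do not know what happens when only metrizable groups have to be embedded.

\begin{ques}
For which uncountable cardinals $\tau$ is there a topological group of weight $\tau$ that contains every metrizable group of weight $\tau$?
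\end{ques}

If $\tau$ is uncountable and a group of weight $\kappa$ contains all groups of weight $\tau$, then Theorem~\ref{thm_main} gives $\kappa>\tau$ and $\kappa^{\aleph_0}\geq 2^\tau$. Under the generalized continuum hypothesis this implies $\kappa\geq 2^\tau$.

\begin{ques}
Is it consistent that, for some uncountable $\tau$, a topological group of weight less than $2^\tau$ contains every topological group of weight $\tau$?
\end{ques}

\end{document}
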